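\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}

\title{Finite simple groups whose subgroups of odd index are pronormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}\quad
We determine the simple linear and unitary groups in which every subgroup of odd index is pronormal. These were the last open cases, so the classification of the finite simple groups with this property is now complete. We also give a pronormality criterion for a single subgroup of odd index in these groups, and we determine the direct products of simple groups with the property.

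\medskip

\noindent{\it Mathematics Subject Classification \textnormal{(2020)}}: 20D06, 20D20, 20E07, 20G40

\section{Introduction}

An element $g$ of a group $G$ {\it pronormalizes} a subgroup $H$ if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$, and $H$ is {\it pronormal} if every element does so. The elements pronormalizing all subgroups form the {\it pro-norm}. A basic question is how much pronormality a finite simple group can carry. Conditions on all subgroups leave very few groups. Ingrosso, Trombetti and Zitouni \cite{ITZ} showed that if each subgroup of a non-abelian finite simple group is pronormal or lies in the pro-norm, then the group is $J_1$ or one of certain groups $\PSL(2,q)$. Their condition severely restricts the Sylow subgroups, since a pronormal subgroup of a $p$-group is normal. No such restriction arises if one looks at the subgroups that {\it contain} a Sylow subgroup, and the question then concerns simple groups of every rank.

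Vdovin and Revin \cite{VR} proved in 2012 that Hall subgroups of finite simple groups are pronormal, and conjectured the same for all subgroups of odd index. Kondrat'ev, Maslova and Revin confirmed this for most families \cite{KMR1}, but found counterexamples among the symplectic groups \cite{KMR2}. This led to two problems (Problems 1 and 2 of \cite{survey}, Problems A and B of \cite{MR}): {\it determine the finite simple groups, and the direct products of finite simple groups, in which all subgroups of odd index are pronormal.}

For the first problem, the symplectic groups were settled in \cite{KMR3,KMR4}, and the groups $E_6(q)$ and ${}^2E_6(q)$ in \cite{KMR5}. There remained $\PSL(n,q)$ and $\PSU(n,q)$ with $q$ odd and $n$ not a power of $2$. An answer was conjectured in \cite[Conjecture 2]{survey}, and Guo, Maslova and Revin \cite{GMR2} later constructed series of non-pronormal subgroups of odd index in these groups. The second problem was solved for products of symplectic groups of odd characteristic in \cite{MR}.

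\medskip

We solve both problems. The main results are as follows.

\begin{itemize}
\item A necessary and sufficient arithmetic condition for all subgroups of odd index of $\PSL(n,q)$ or $\PSU(n,q)$ to be pronormal (Theorem \ref{main}). This is the central result. The condition neither implies nor follows from the conjectured one (Example \ref{numerical}).
\item The complete list of finite simple groups having a non-pronormal subgroup of odd index (Corollary \ref{classification}).
\item A criterion that decides the pronormality of any given subgroup of odd index in the remaining linear and unitary groups (Lemma \ref{sylow} and Theorems \ref{irreducible} and \ref{reducible}).
\item The answer for direct products of non-abelian simple groups (Corollary \ref{products}), obtained from a criterion for arbitrary finite direct factors (Theorem \ref{direct}).
\end{itemize}

The proof attaches to each irreducible subgroup of odd index a cyclic group of scalars, which we call its {\it level}. Pronormality then becomes a question about determinants. We rely on the description of Sylow $2$-subgroups by Carter and Fong and on the classification of maximal subgroups of odd index.

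Several ingredients come from earlier work. The obstruction to pronormality in wreath products goes back to \cite{KMR2}, and Jordan's theorem is used in a similar way in \cite{MR}. Our treatment of unipotent subgroups follows ideas used for $E_6(q)$ in \cite{KMR5}. We construct all the non-pronormal subgroups that we need, and claim no novelty for those that overlap with \cite{GMR2}.

\section{Preliminaries}

All groups are finite. For a prime $\ell$, we write $m_\ell$ for the $\ell$-part of the integer $m$, and $m_{2'}$ is its odd part. If $B$ is an abelian group, then $B^m$ is its subgroup of $m$-th powers. The subgroup generated by the $2$-elements of $H$ is denoted by $O^{2'}(H)$. It is the normal closure in $H$ of a Sylow $2$-subgroup.

\begin{lem}\label{frattini}
Let $S\le H\le G$, where $S$ is a Sylow subgroup of $G$, and put $N=N_G(S)$. Then $H$ is pronormal in $G$ if and only if $g\in N_N(H)\,(N\cap\langle H,H^g\rangle)$ for every $g\in N$.
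\end{lem}
\begin{proof}
By \cite[Lemma 5]{VR}, it is enough to test pronormality on the elements $g\in N$. Suppose $H^g=H^x$ with $x\in\langle H,H^g\rangle$. Both $S$ and $S^x$ are Sylow subgroups of $H^g$, so after multiplying $x$ on the right by an element of $H^g$ we have $x\in N$. Then $gx^{-1}\in N_N(H)$. The converse is clear.
\end{proof}

We now fix notation, which stays in force until the end of the proof of Theorem \ref{main}. Let $q=p^f$, where $p$ is an odd prime, and let $\e=\pm1$. The groups $\GL^\e$, $\SL^\e$ and $\PSL^\e$ are linear if $\e=1$, and unitary with respect to the standard Hermitian form if $\e=-1$. Let $n$ be a positive integer that is {\it not a power of $2$}. Put $G=\SL^\e(n,q)$, and let $V$ be the natural module.

Let $\mathcal Q$ be the set of integers $r$ such that $q=r^e$ with $e$ odd. Its least element is $q_0=p^{f_2}$. For $r\in\mathcal Q$ we have $r\equiv q\pmod 4$, and $\GL^\e(n,r)$ is a subgroup of odd index of $\GL^\e(n,q)$. Its field of entries $\F(r)$ has order $r$ or $r^2$, according as $\e=1$ or $\e=-1$. Let $A(r)$ be the subgroup of order $(r-\e)_{2'}$ of $\F(r)^\times$, and put $A=A(q)$. Then $A(r)=A\cap\F(r)$ and
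\begin{equation}\label{index}
|A:A(r)|=\frac{q-\e}{r-\e}=1+\e r+\dots+(\e r)^{e-1}.
\end{equation}
If $r,r'\in\mathcal Q$ and $A(r)\le A(r')$, then $r-\e$ divides $r'-\e$, so $r'$ is a power of $r$.

Write $n=n_1+\dots+n_k$, where the $n_i$ are distinct powers of $2$; thus $k\ge2$. Split $V=V_1\oplus\dots\oplus V_k$ into coordinate subspaces with $\dim V_i=n_i$. For $B\le A$, let $D(B)$ be the group of linear maps acting on each $V_i$ as a scalar from $B$. We call these scalars the {\it entries} of the map, and we put
\[
D=D(A),\qquad C=D\cap G.
\]
An element of $D$ is {\it constant modulo $B$} if its entries lie in one coset of $B$. Since $|B|$ is odd, we can prescribe arbitrarily in $B$ the determinant and any $k-1$ entries of an element of $D(B)$.

We use the following facts from \cite{CF}. There is a Sylow $2$-subgroup $P=P_1\times\dots\times P_k$ of $\GL^\e(n,q)$, where $P_i$ is a Sylow $2$-subgroup of $\GL^\e(V_i)$, and the normalizer of $P_i$ in $\GL^\e(V_i)$ is $P_i\times A$. Put $s_0=1$ if $q\equiv\e\pmod4$, and $s_0=2$ otherwise. Let $P_0$ be a Sylow $2$-subgroup of $\GL^\e(s_0,q_0)$, which is cyclic or semidihedral, respectively. We may and do take $P_i=P_0\wr\mathcal C_2\wr\dots\wr\mathcal C_2$ in its natural matrix form if $n_i\ge s_0$, and $P_i=\{\pm1\}$ otherwise. In particular, $P\le\GL^\e(n,q_0)$ and $P_i$ is irreducible on $V_i$. Finally, put
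\[
S=P\cap G.
\]

\begin{lem}\label{sylow}
The following statements hold.
\begin{itemize}
\item[\rm(1)] The $S$-invariant subspaces of $V$ are the sums of some of the $V_i$. In particular, no two of them have the same dimension.
\item[\rm(2)] The normalizer of $S$ in $\GL^\e(n,q)$ is $P\times D$, and $N_G(S)=S\times C$.
\item[\rm(3)] A subgroup $H$ with $S\le H\le G$ is pronormal in $G$ if and only if
\begin{equation}\label{test}
g\in N_C(H)\,(C\cap\langle H,H^g\rangle)\qquad\text{for every }g\in C.
\end{equation}
Moreover, $H$ is pronormal if and only if $O^{2'}(H)$ is pronormal.
\end{itemize}
\end{lem}
\begin{proof}
All the $P_i$ have the same group of determinants and $k\ge2$, so $S$ induces $P_i$ on $V_i$. Hence the $V_i$ are irreducible $S$-modules of distinct dimensions, which gives (1). An element normalizing $S$ fixes each $V_i$ and normalizes each $P_i$, which gives (2).

The first assertion of (3) now follows from Lemma \ref{frattini}. Put $H_0=O^{2'}(H)$. The Frattini argument gives $H=H_0(C\cap H)$. As $C$ is abelian, we have $N_C(H)=N_C(H_0)$ and $\langle H,H^g\rangle=\langle H_0,H_0^g\rangle(C\cap H)$ for $g\in C$. So the product in \eqref{test} is the same for $H$ and $H_0$.
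\end{proof}

Since $O^{2'}(HZ(G))=O^{2'}(H)$, a subgroup $H$ of odd index is pronormal in $G$ exactly when its image is pronormal in $\PSL^\e(n,q)$. We may therefore work in $G$, and only with the members of
\[
\mathcal H=\{H : S\le H\le G,\ H=O^{2'}(H)\}.
\]
Note that $\mathcal H$ is closed under joins and under conjugation by $D$.

Call a decomposition $V=Y_1\oplus\dots\oplus Y_t$ with $t>1$ {\it dyadic} if it is orthogonal when $\e=-1$, and its summands have a common dimension $s\ge s_0$ that is a power of $2$. Such a decomposition exists only if $n$ is even or $q\equiv\e\pmod4$. A subgroup permuting the summands of a dyadic decomposition is {\it of wreath type}.

The next theorem is the part that we need of the classification by Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}, in the precise form given by Maslova \cite{Maslova}. Recall that $n$ is not a power of $2$.

\begin{theo}\label{maximal}
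If $M$ is a maximal subgroup of odd index of $G$, then one of the following holds.
\begin{itemize}
\item[\rm(1)] $M$ is reducible.
\item[\rm(2)] $M$ is of wreath type.
\item[\rm(3)] $M$ has a normal subgroup conjugate in $\GL^\e(n,q)$ to $\SL^\e(n,r)$, where $q\ne r\in\mathcal Q$.
\item[\rm(4)] $G=\SU(3,5)$ and $M/Z(G)\simeq M_{10}$.
\end{itemize}
\end{theo}

We also need a remark on cyclic groups.

\begin{lem}\label{cyclic}
Let $B\le B_1\le A$. Then $B_1\cap A^n\not\le BB_1^n$ if and only if there is a prime $\ell$ that divides each of $n$, $|A:B_1|$ and $|B_1:B|$, and satisfies $|A:B|_\ell>n_\ell$.
\end{lem}
\begin{proof}
Let $\ell^\alpha,\ell^\beta,\ell^\gamma,\ell^\nu$ be the $\ell$-parts of $|A|,|B|,|B_1|,n$. The inclusion fails at $\ell$ exactly when $\min\{\gamma,\alpha-\nu\}>\max\{\beta,\gamma-\nu\}$. This means $\nu>0$, $\alpha>\gamma>\beta$ and $\alpha-\beta>\nu$.
\end{proof}

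The following examples will provide the extreme cases in the main theorem.

\begin{ex}\label{basic}
Each of the following groups is an irreducible member of $\mathcal H$ normalized by $P$.
\begin{itemize}
\item[(1)] The group $\SL^\e(n,r)$, for $r\in\mathcal Q$.
\item[(2)] The group $O^{2'}\big(G\cap(P_0\wr\Sym(n/s_0))\big)$, when $n$ is even or $q\equiv\e\pmod4$. It is of wreath type and transitive on the $n/s_0$ summands, so it is irreducible by Lemma \ref{sylow}(1). It meets $D$ trivially, because $D$ fixes every summand and $P_0$ is a $2$-group.
\item[(3)] The group $O^{2'}(M)$, when $(n,q_0,\e)=(3,5,-1)$ and $S\le M<\SU(3,5)$ is the preimage of a subgroup $M_{10}$ of $\PSU(3,5)$, which has index $175$ (see \cite{atlas}). It is irreducible, since the stabilizer of $V_1$ and $V_2$ in $\SU(3,5)$ does not involve $\Alt(6)$. Here $P=S\times\langle-1\rangle$.
\end{itemize}
\end{ex}

\section{The irreducible case}

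In this section we define the level of an irreducible member of $\mathcal H$ and show how it decides pronormality. We first sort these groups into three types.

\begin{lem}\label{types}
An irreducible $X\in\mathcal H$ is of wreath type, or is conjugate under $D$ to a group in Example {\rm\ref{basic}(1)} or {\rm(3)}.
\end{lem}
\begin{proof}
Choose $r\in\mathcal Q$ minimal such that $X\le\SL^\e(n,r)^c$ for some $c\in\GL^\e(n,q)$. By Sylow's theorem we may take $c$ to normalize $S$, so $c\in PD$. Since $P$ normalizes $\SL^\e(n,r)$, we may take $c\in D$, and then assume $c=1$.

If $X\ne\SL^\e(n,r)$, apply Theorem \ref{maximal} to a maximal subgroup $M$ of $\SL^\e(n,r)$ containing $X$. Case (1) is impossible. So is case (3), by the minimality of $r$: the normal subgroup there has odd index in $M$ and hence contains $X$. In case (2), $X$ is of wreath type. In case (4), we have $q_0=5$. A Sylow $2$-subgroup of $M_{10}$ is a maximal subgroup \cite{atlas}, and $SZ(M)$ is reducible. Therefore $XZ(M)=M$ and $X=O^{2'}(M)$.
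\end{proof}

If $X$ is not of wreath type, we say that it is {\it defined over $r$}, where $r$ is the parameter in Example \ref{basic}(1), or $r=5$ for Example \ref{basic}(3).

\begin{lem}\label{level}
Let $X\in\mathcal H$ be irreducible. There is a unique subgroup $B$ of $A$, called the {\rm level} of $X$, with the following properties.
\begin{itemize}
\item[\rm(1)] $D(B)$ normalizes $X$, and $D(B)\cap G\le X$.
\item[\rm(2)] If $Y\in\mathcal H$ is irreducible, $d\in D$ and $\langle Y,Y^d\rangle\le X$, then $d$ is constant modulo $B$.
\end{itemize}
In particular, $N_D(X)$ consists of the elements that are constant modulo $B$. The groups in Example~{\rm\ref{basic}} have levels $A(r)$, $\{1\}$ and $\{1\}$, respectively.
\end{lem}
\begin{proof}
The description of $N_D(X)$ follows from (1) and (2), and it determines $B$. Conjugation by $D$ affects neither property, so by Lemma \ref{types} there are three cases.

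\smallskip
\noindent{\it Case} (a): $X=\SL^\e(n,r)$.\quad
Put $B=A(r)$. Property (1) is clear. In (2), let $\lambda_1,\dots,\lambda_k$ be the entries of $d$. Conjugation by $d$ multiplies the $(i,j)$-block of a matrix by $\lambda_i^{-1}\lambda_j$. If this block is non-zero in some element of $Y$, then $\lambda_i^{-1}\lambda_j\in A\cap\F(r)=B$. Hence the sum of those $V_i$ with $\lambda_i\in\lambda_1B$ is $Y$-invariant, and so equals $V$.

\smallskip
\noindent{\it Case} (b): $X$ is as in Example \ref{basic}(3).\quad
Put $B=\{1\}$. In (2), the end of the previous proof shows that $Y=X$. Thus $d$ induces on $X/Z(X)\simeq M_{10}$ an automorphism of odd order that centralizes a Sylow $2$-subgroup. Automorphisms of odd order of $M_{10}$ are induced by elements of $\Alt(6)$, whose Sylow $2$-subgroups are self-normalizing. So this automorphism is trivial, and $h\mapsto[h,d]$ is a homomorphism from $X$ to the $3$-group $Z(X)$. It is trivial because $X=O^{2'}(X)$. The eigenspaces of $d$ are therefore $X$-invariant, and $d$ is a scalar.

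\smallskip
\noindent{\it Case} (c): $X$ is of wreath type.\quad
Choose a dyadic decomposition $V=Y_1\oplus\dots\oplus Y_t$ preserved by $X$, with $t$ minimal. Its stabilizer in $G$ induces $\Sym(t)$ on the summands, so $S$ induces a Sylow $2$-subgroup of $\Sym(t)$. The orbit lengths of $S$ are therefore the powers of $2$ in the binary expansion of $t$. The sums over these orbits have dimensions $n_1,\dots,n_k$, so they are the $V_i$ by Lemma \ref{sylow}(1).

The group $X$ is transitive on the summands. Suppose it has $v>1$ blocks of size $u>1$. Then
\[
|\Sym(t):\Sym(u)\wr\Sym(v)|=\prod_{j=1}^v\binom{ju-1}{u-1}
\]
is odd. Its second factor is $\frac12\binom{2u}{u}$, so $u$ is a power of $2$. Summing over the blocks then contradicts the minimality of $t$. Thus $X$ induces a primitive group containing a transposition, which is $\Sym(t)$ by Jordan's theorem.

For $E\le A$, let $\Lambda(E)$ be the group of maps acting on each $Y_j$ as a scalar from $E$. We write its elements as $t$-tuples. Then $D(E)\le\Lambda(E)$, and $X$ acts on $\Lambda(E)$ by permuting the entries. Since $\dim Y_j$ is a power of $2$, the group $\Lambda(E)\cap G$ consists of the tuples with product $1$. Define
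\[
B=\{b\in A : (b,b^{-1},1,\dots,1)\in X\}.
\]
By $2$-transitivity, $\Lambda(B)\cap G\le X$. As $[X,\Lambda(B)]\le\Lambda(B)\cap G$, property (1) follows. Taking commutators with elements of $X$ that induce transpositions, we also see that
\begin{equation}\label{constant}
\text{every element of $X\cap\Lambda(A)$ is constant modulo $B$.}
\end{equation}
Let $Y$ and $d$ be as in (2), and let $\bar d$ be the image of $d$ in $\Lambda(A)/\Lambda(B)$. For $h\in Y$ we have $[h,d]\in X\cap\Lambda(A)$. By \eqref{constant}, $\bar d^{\,h}=\theta(h)\bar d$ for some scalar $\theta(h)\in A/B$. The map $\theta$ is a homomorphism from $Y=O^{2'}(Y)$ to a group of odd order, so it is trivial. Since $Y$ is transitive on the summands, $\bar d$ is constant. This proves (2).

\smallskip
Finally, the group in Example \ref{basic}(2) meets $D$ trivially, so its level is trivial by (1).
\end{proof}

The next lemma produces the conjugating elements.

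\begin{lem}\label{factor}
Let $Y,X\in\mathcal H$ be irreducible, of levels $B$ and $B_1$, and let $d\in D$ satisfy $\langle Y,Y^d\rangle\le X$. Then $B\le B_1$. Moreover, $d\in N_D(Y)(C\cap X)$ in each of the following cases:
\begin{itemize}
\item[\rm(1)] $\gcd(n,|A:B|)=1$;
\item[\rm(2)] $d\in C$ and $B_1\cap A^n\le BB_1^n$.
\end{itemize}
\end{lem}
\begin{proof}
Lemma \ref{level}(2) for $X$, applied to the elements of $D(B)$, gives $B\le B_1$. Applied to $d$, it gives $d=\mu b$ with $\mu\in A$ and $b\in D(B_1)$. In case (1) we have $B_1=BB_1^n$. In case (2) we have $\det b=\mu^{-n}\in B_1\cap A^n$. So in both cases $\det b=\beta\nu^n$ with $\beta\in B$ and $\nu\in B_1$. Choose $c\in D(B)$ of determinant $\beta$. Then
\[
d=(\mu\nu c)\,(\nu^{-1}c^{-1}b).
\]
The first factor normalizes $Y$, and the second lies in $D(B_1)\cap G\le C\cap X$.
\end{proof}

\begin{theo}\label{irreducible}
Let $H\in\mathcal H$ be irreducible of level $B$. Let $\pi$ be the set of prime divisors of $n$ if $H$ is of wreath type. Otherwise, let $H$ be defined over $r$, write $q=r^e$, and let $\pi$ be the set of prime divisors of $\gcd(n,e)$. Then $H$ is pronormal in $G$ if and only if $|A:B|_\ell\le n_\ell$ for all $\ell\in\pi$.
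\end{theo}
\begin{proof}
Suppose that $H$ is not pronormal. Choose $g\in C$ violating \eqref{test}, and let $B_1$ be the level of $K=\langle H,H^g\rangle$. By Lemmas \ref{factor} and \ref{cyclic}, some prime $\ell$ divides $n$, $|A:B_1|$ and $|B_1:B|$, and satisfies $|A:B|_\ell>n_\ell$. We must show that $\ell\in\pi$, and may assume that $H$ is not of wreath type. Then neither is $K$. As $B_1\ne\{1\}$, we have $B_1=A(r_1)$, where $q=r_1^{e_1}$ with $e_1$ odd. Either $A(r)=B\le B_1$ or $r=q_0$, so $r_1$ is a power of $r$ and $e_1$ divides $e$. Since $\ell$ divides $|B_1|$, we have $\e r_1\equiv1\pmod\ell$. Now \eqref{index} gives $e_1\equiv|A:B_1|\equiv0\pmod\ell$, as required.

\smallskip
Conversely, suppose that $|A:B|_\ell>n_\ell$ for some $\ell\in\pi$. Then $\ell$ is odd and divides $q-\e$. We choose a subgroup $B_1$ with $B\le B_1\le A$ and $|A:B_1|_\ell=\ell$, and an overgroup $X$ of $H$ normalized by $D(B_1)$.

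If $H$ is of wreath type, use the notation of Case (c) in the proof of Lemma \ref{level}, and put
\[
B_1=A^\ell,\qquad X=H\,(\Lambda(B_1)\cap G).
\]
Otherwise, after conjugating by $D$, we may assume $H\le\SL^\e(n,r)$. Write $q=r_1^\ell$ and put
\[
B_1=A(r_1),\qquad X=\SL^\e(n,r_1).
\]
Here $\e r_1\equiv\e q\equiv1\pmod\ell$, so \eqref{index} gives $|A:B_1|\equiv\ell\pmod{\ell^2}$.

As $\ell^2$ divides $|A:B|$, Lemma \ref{cyclic} provides $\mu\in A$ with $\mu^{-n}\in B_1\setminus BB_1^n$. Choose $b\in D(B_1)$ of determinant $\mu^{-n}$, and put $g=\mu b\in C$. Then $\langle H,H^g\rangle\le X$. Assume that $H$ is pronormal. By \eqref{test}, $g=yx$, where $y\in C$ is constant modulo $B$ and $x\in C\cap X$.

If $H$ is not of wreath type, then $x\in D(B_1)\cap G$. If it is, then $x\in(H\cap\Lambda(A))(\Lambda(B_1)\cap G)$, and \eqref{constant} applies to the first factor. So in both cases $g=wv$ inside $D$ or $\Lambda(A)$, where $w$ is constant modulo $B$, and $v$ has entries in $B_1$ and determinant $1$. The element $bv^{-1}=\mu^{-1}w$ then has all its entries in one coset of $B$ in $B_1$. Its determinant $\mu^{-n}$ therefore lies in $BB_1^n$, a contradiction.
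\end{proof}

\section{The reducible case}

Throughout this section $H\in\mathcal H$ is reducible. By Lemma \ref{sylow}(1), we can write $V=W_1\oplus\dots\oplus W_h$ with $h>1$, where each $W_j$ is a sum of some of the $V_i$ and the subspaces $W_1\oplus\dots\oplus W_j$ form a composition series for $H$. The stabilizer of this series in $\GL^\e(n,q)$ is $L\ltimes Q$, where $L=\prod_j\GL^\e(W_j)$ and $Q$ is the $p$-group of elements acting trivially on all factors. If $\e=-1$, then $Q=\{1\}$, because the terms of the series are non-degenerate. Note that $PD\le L$. Put
\[
H_L=H\cap L,\qquad U=H\cap Q.
\]

\begin{lem}\label{unipotent}
We have $H=H_L\ltimes U$. Every element of $D$ that is constant modulo $A(q_0)$ normalizes $U$.
\end{lem}
\begin{proof}
We may assume $\e=1$. Let $T\le S$ consist of the maps of determinant $1$ acting as $\pm1$ on each $W_j$. At most one $W_j$ has odd dimension, so $T$ acts on the $W_j$ by distinct characters, and its centralizer in $\GL(n,q)$ is $L$. Since $[H,T]\le U$, the subgroup $TU$ is normal in $H$, and $N_H(T)=C_H(T)=H_L$. The Frattini argument gives $H=H_LU$.

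For the second assertion, let $Z_1,Z_2,\dots$ be the spaces $V_i$ if $f$ is odd, and the $n$ coordinate lines if $f$ is even. In the latter case $q\equiv1\pmod4$, so $P$ contains every diagonal matrix of $2$-power order. Hence in both cases $S$ contains the group $E$ of all maps of determinant $1$ acting as $\pm1$ on each $Z_i$. Let $\chi_i$ be the character of $E$ on $Z_i$. If $f$ is odd, at most one $\chi_i$ is trivial and the others are independent. If $f$ is even, the only relation between these characters of order $2$ is $\chi_1\cdots\chi_n=1$, and $n\ne2,4$. So the characters $\chi_i\chi_j$ with $i<j$ are non-trivial and pairwise distinct.

It follows that the centralizer in $Q$ of a subgroup of index $2$ of $E$ is trivial or has the form $1+\Hom(Z_i,Z_j)$. By coprime action, $U$ is generated by its intersections with these centralizers. Thus $U$ is generated by groups $1+J$, where $J$ is an additive subgroup of some $\Hom(Z_i,Z_j)$ and $1+J=U\cap(1+\Hom(Z_i,Z_j))$. An element of $D$ acts on $\Hom(Z_i,Z_j)$ as the ratio of two of its entries. It is therefore enough to show that $J$ is a vector space over $\F(q_0)$.

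If $f$ is odd, then $q_0=p$ and there is nothing to prove. Let $f$ be even, and let $\zeta$ generate the Sylow $2$-subgroup of $\F(q)^\times$. Since $n\ge3$, some diagonal matrix in $S$ acts on $\Hom(Z_i,Z_j)$ as multiplication by $\zeta$. So $\zeta J=J$. Finally, $\zeta$ generates the field $\F(q_0)$, since it lies in this field but not in its unique maximal subfield.
\end{proof}

In particular, $H_L\in\mathcal H$, and $H_L$ is irreducible on each $W_j$. We regard $\GL^\e(W_j)$ as a direct factor of $L$, and write $d_j$ for the $j$-th component of $d\in L$.

Suppose that $W_j$ is a sum of at least two of the $V_i$. Then Sections 2 and 3 apply to $W_j$ in place of $V$, with the Sylow subgroup $S_j=S\cap\SL^\e(W_j)$. Put
\[
H_j=O^{2'}\big(H_L\cap\SL^\e(W_j)\big).
\]
This is a normal subgroup of $H_L$ containing $S_j$. By Clifford's theorem, $W_j$ is a direct sum of irreducible $H_j$-modules of equal dimension, so $H_j$ is irreducible on $W_j$ by Lemma \ref{sylow}(1). Let $B_j$ be its level. If instead $W_j$ is one of the $V_i$, put $B_j=A$.

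\begin{lem}\label{normalizer}
An element $d\in D$ normalizes $H_L$ if and only if $d_j$ is constant modulo $B_j$ for every $j$.
\end{lem}
\begin{proof}
If $W_j$ is one of the $V_i$, then $d_j$ is central in $L$. Consider any other $j$. If $d$ normalizes $H_L$, then $d_j$ normalizes $H_j$, and so is constant modulo $B_j$. Conversely, suppose that $d_j$ is constant modulo $B_j$, so that it normalizes $H_j$. We have $H_L=H_jN_{H_L}(S_j)$ by the Frattini argument. By Lemma \ref{sylow}(2) for $W_j$, the element $d_j$ centralizes $N_{H_L}(S_j)$. Hence $d_j$ normalizes $H_L$.
\end{proof}

\begin{theo}\label{reducible}
A reducible $H\in\mathcal H$ is pronormal in $G$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm(1)] $\gcd(\dim W_j,|A:B_j|)=1$ for every $j$.
\item[\rm(2)] If $g\in C$ and each $g_j$ is constant modulo $B_j$, then $g$ normalizes $U$.
\end{itemize}
\end{theo}
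\begin{proof}
We have $N_C(H)=N_C(H_L)\cap N_C(U)$, so by Lemma \ref{normalizer} condition (2) says that $N_C(H)=N_C(H_L)$. For $g\in C$, put $K=\langle H_L,H_L^g\rangle$. The projection $LQ\to L$ maps $\langle H,H^g\rangle$ onto its subgroup $K$. Hence $C\cap\langle H,H^g\rangle=C\cap K$, and \eqref{test} reads
\[
g\in N_C(H)(C\cap K).
\]

Suppose that $H$ is pronormal. If $g$ normalizes $H_L$, then $K\le H$, so $g$ normalizes $H$. This proves (2). Now fix $j$, put $m=\dim W_j$, and let $\alpha\in A$. Since $W_j\ne V$, there is $g\in C$ with $\det g_j=\alpha$. Write $g=yx$ with $y\in N_C(H)$ and $x\in C\cap K$. The group $K$ is generated by $2$-elements and $x$ has odd order, so $\det x_j=1$. As $y_j$ is constant modulo $B_j$, we get $\alpha=\det y_j\in B_jA^m$. Thus $A=B_jA^m$, which is (1).

Conversely, assume (1) and (2), and let $g\in C$. If $W_j$ is one of the $V_i$, put $x_j=1$. Otherwise, $K_j=O^{2'}(K\cap\SL^\e(W_j))$ contains $H_j$ and $H_j^{g_j}$. Lemma \ref{factor}(1), applied in $W_j$, gives $x_j\in C\cap K_j$ such that $g_jx_j^{-1}$ is constant modulo $B_j$. Then $x=x_1\cdots x_h$ lies in $C\cap K$, and $gx^{-1}\in N_C(H_L)=N_C(H)$. So $H$ is pronormal.
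\end{proof}

\section{The classification}

We can now prove the main theorem. For a positive integer $m$, write $m\prec n$ if $m$ is a sum of some, but not all, of the powers of $2$ in the binary expansion of $n$. Put
\[
b(m)=\begin{cases}
(q-\e)_{2'}&\text{if $m$ is even, or $q\equiv\e\!\!\pmod4$, or $(m,q_0,\e)=(3,5,-1)$,}\\[2pt]
(q-\e)/(q_0-\e)&\text{otherwise.}
\end{cases}
\]

\begin{theo}\label{main}
Let $q=p^f$ be odd, let $q_0=p^{f_2}$, and suppose that $n$ is not a power of $2$. All subgroups of odd index of $\PSL^\e(n,q)$ are pronormal if and only if the following conditions hold.
\begin{itemize}
\item[\rm(1)] $\gcd(m,b(m))=1$ for every $m\prec n$.
\item[\rm(2)] $b(n)_\ell\le n_\ell$ for every prime $\ell$ dividing $n^*$, where $n^*=\gcd(n,f)$ if $n$ is odd and $q\equiv-\e\pmod4$, and $n^*=n$ otherwise.
\item[\rm(3)] If $\e=1$ and $f$ is not a power of $2$, then $n$ is a sum of two powers of $2$ and is divisible by $(q-1)/(q_0-1)$.
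\end{itemize}
The same is true for $\SL^\e(n,q)$.
\end{theo}
\begin{proof}
As noted after Lemma \ref{sylow}, for both groups we must decide when all members of $\mathcal H$ are pronormal. We begin with two observations.

First, let $W$ be a sum of at least two of the $V_i$, and put $m=\dim W$. By Lemmas \ref{types} and \ref{level}, the index in $A$ of any level occurring on $W$ divides $b(m)$. The index $b(m)$ is attained by a group $X_W$ from Example \ref{basic}. Namely, take the group in (2) if $m$ is even or $q\equiv\e\pmod4$, the group in (3) if $(m,q_0,\e)=(3,5,-1)$, and $\SL^\e(m,q_0)$ otherwise.

Second, for $\e=1$ condition (3) says exactly that every element of $C$ is constant modulo $A(q_0)$. Indeed, if $k\ge3$, then the ratio of two entries of an element of $C$ can be any element of $A$, and $A=A(q_0)$ only when $q=q_0$. If $k=2$, then the element with entries $\lambda,\lambda\rho$ lies in $C$ exactly when $\lambda^n\rho^{n_2}=1$. So the possible ratios $\rho$ form $A^n$, and $A^n\le A(q_0)$ means that $|A:A(q_0)|=(q-1)/(q_0-1)$ divides $n$.

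\smallskip
Assume (1)--(3), and let $H\in\mathcal H$. Suppose that $H$ is irreducible. If $n$ is odd and $q\equiv-\e\pmod4$, then $H$ is not of wreath type. So in every case the primes in the set $\pi$ of Theorem \ref{irreducible} divide $n^*$, and $H$ is pronormal by (2). Suppose that $H$ is reducible. Then the first condition of Theorem \ref{reducible} follows from (1). The second is trivial if $\e=-1$, and follows from (3) and Lemma \ref{unipotent} if $\e=1$. Again $H$ is pronormal.

\smallskip
Conversely, assume that all subgroups of odd index are pronormal. Condition (1) is trivial when $m$ is a power of $2$. For any other $m\prec n$, let $W$ be the $S$-invariant subspace of dimension $m$. Since $S$ normalizes $X_W$, the product $H=X_WS$ belongs to $\mathcal H$. Its irreducible summands are $W$ and the remaining $V_i$, and $H\cap\SL^\e(W)=X_W$. Theorem \ref{reducible} now gives (1).

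Next, apply Theorem \ref{irreducible} to $X_V$. This group is of wreath type unless $n$ is odd and $q\equiv-\e\pmod4$, in which case it is defined over $q_0$. So $\pi$ is the set of prime divisors of $n^*$, and (2) follows.

Finally, suppose that (3) fails. Then $\e=1$, and some $g\in C$ has entries on $V_i$ and $V_j$ whose ratio is not in $\F(q_0)$. Let $R$ be the abelian group $1+\Hom(V_i,V_j)$, and put $U=R\cap\SL(n,q_0)$ and $H=SU$. Then $U=O_p(H)$ is normal in $SR$, which contains $\langle H,H^g\rangle$. But $U^g\ne U$, so $g$ does not pronormalize $H$. This contradiction proves (3).
\end{proof}

\begin{cor}\label{classification}
A non-abelian finite simple group has a non-pronormal subgroup of odd index if and only if it is one of the following groups, where $q=p^f$ is odd.
\begin{itemize}
\item[\rm(1)] $\PSp(2n,q)$, where $q\equiv\pm3\pmod8$ and $n$ is not of the form $2^w$ or $2^w(2^{2j}+1)$.
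\item[\rm(2)] $E_6(q)$, where $9$ divides $q-1$ or $f$ is not a power of $2$; or ${}^2E_6(q)$, where $9$ divides $q+1$.
\item[\rm(3)] $\PSL^\e(n,q)$, where $n$ is not a power of $2$ and one of the conditions of Theorem {\rm\ref{main}} fails.
\end{itemize}
\end{cor}
\begin{proof}
By \cite{KMR1}, only the following simple groups, all with $q$ odd, can have such a subgroup: $\PSp(2n,q)$ with $q\equiv\pm3\pmod8$, the groups $E_6(q)$ and ${}^2E_6(q)$, and $\PSL^\e(n,q)$ with $n$ not a power of $2$. The answer for the first family is (1) by \cite{KMR3,KMR4}, and for the second it is (2) by \cite{KMR5}. Theorem \ref{main} deals with the third.
\end{proof}

\begin{ex}\label{numerical}
Conjecture 2 of \cite{survey} proposed the condition that $\gcd(m,q^{1+\e}(q-\e))$ be a power of $2$ for all $m\prec n$. The first two examples show that it is neither sufficient nor necessary.
\begin{itemize}
\item[(1)] $\PSL(3,125)$ satisfies the conjectured condition, but fails condition (3) of Theorem \ref{main}.
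\item[(2)] $\PSL(11,7)$ fails the conjectured condition at $m=3$, but satisfies those of Theorem \ref{main}.
\item[(3)] All subgroups of odd index are pronormal in $\PSL(3,19)$, but not in $\PSL(3,37)$, although $(q-1)_{2'}=9$ for both groups.
\item[(4)] All subgroups of odd index are pronormal in $\PSU(11,17)$, but not in $\PSU(11,5)$. The only obstruction in the latter group comes from $M_{10}<\PSU(3,5)$.
\item[(5)] $\PSL(65,27)$ satisfies the conditions of Theorem \ref{main}, although $f=3$.
\end{itemize}
\end{ex}

\begin{rem}
Every group in Corollary \ref{classification} contains $\Dih(8)$, and so does each of its subgroups of odd index. No such subgroup can lie in the pro-norm, since $\Dih(8)$ has non-pronormal subgroups. The corollary therefore also lists the simple groups that fail the condition of \cite{ITZ} when it is imposed only on subgroups of odd index.
\end{rem}

\section{The case of direct products}

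The property is not inherited by direct products: the group $J_1\times J_1$ is a counterexample \cite{GMR1}. We show that the only obstruction lies in the normalizer of a Sylow $2$-subgroup. The notation of the previous sections is no longer in force.

\begin{theo}\label{direct}
Let $G=G_1\times\dots\times G_t$ be a direct product of finite groups, and let $S$ be a Sylow $2$-subgroup of $G$. All subgroups of odd index of $G$ are pronormal if and only if the same holds in every $G_i$ and all subgroups of $N_G(S)/S$ are pronormal.
\end{theo}
\begin{proof}
Pronormality passes to quotients and to intermediate subgroups, so the conditions are necessary. Assume that they hold. Let $S\le H\le G$, and put $N=N_G(S)$, $H_0=O^{2'}(H)$ and $E=N_H(S)$. Then $H=H_0E$. The group $H_0$ is the direct product of the groups $\langle(S\cap G_i)^H\rangle$. Each of these has odd index in $G_i$ and so is pronormal there. Hence $H_0$ is pronormal in $G$.

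Let $g\in N$ and $K=\langle H,H^g\rangle$. Lemma \ref{frattini} for $H_0$ gives $g=yx$ with $y\in N_N(H_0)$ and $x\in N\cap K$. In particular, $H^y\le K$. Since $E$ is pronormal in $N$, we have $E^y=E^z$ for some $z\in\langle E,E^y\rangle$. This element lies in $N\cap K$ and normalizes $H_0$, so $H^z=H^y$. Thus $H^g=H^{zx}$ with $zx\in N\cap K$, and $H$ is pronormal by Lemma \ref{frattini}.
\end{proof}

\begin{cor}\label{products}
Let $G_1,\dots,G_t$ be non-abelian finite simple groups with Sylow $2$-subgroups $S_1,\dots,S_t$. All subgroups of odd index of $G_1\times\dots\times G_t$ are pronormal if and only if the following conditions hold.
\begin{itemize}
\item[\rm(1)] No $G_i$ occurs in Corollary {\rm\ref{classification}}.
\item[\rm(2)] If $G_i$ is $J_1$ or a Ree group ${}^2G_2(3^{2m+1})$, then $|N_{G_j}(S_j)|$ is prime to $7$ for every $j\ne i$.
\end{itemize}
\end{cor}
\begin{proof}
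The groups $N_i=N_{G_i}(S_i)/S_i$ were determined by Kondrat'ev \cite{Kondratev} (see also \cite{survey}). The group $N_i$ is Frobenius of order $21$ if $G_i$ is $J_1$ or ${}^2G_2(3^{2m+1})$, and is abelian otherwise. By Theorem \ref{direct}, we must show that (2) holds exactly when all subgroups of $N=N_1\times\dots\times N_t$ are pronormal.

If (2) fails, then $N$ contains $(\mathcal C_3\ltimes\mathcal C_7)\times\mathcal C_7$, with non-abelian first factor. There a diagonal subgroup of order $7$ is subnormal but not normal, and so is not pronormal. If (2) holds and $N$ is not abelian, then $N$ has a normal Sylow subgroup $R$ of order $7$ with abelian quotient. A subgroup $E$ of $N$ either contains $R$ and is normal, or is a Hall subgroup of the soluble normal subgroup $ER$. In both cases $E$ is pronormal.
\end{proof}

\end{document}
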